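\documentclass[12pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\ag}{AG}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\mg}{\mathrm{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\renewcommand{\leq}{\leqslant}
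\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Classifying neighbour-transitive codes\\ in Kneser graphs\thanks{{\bf Key words:} neighbour-transitive code, Kneser graph, odd graph, $2$-homogeneous group.\newline
{\bf 2020 Mathematics subject classification:} 05E18, 20B20, 20B25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in a graph is \emph{neighbour-transitive} if its automorphism group is transitive both on the codewords and on the other vertices adjacent to them. We determine all neighbour-transitive codes with minimum distance at least $3$ in the Kneser graphs $K(n,k)$ with $n\geq 2k+2$. There are four infinite families and eleven sporadic codes, and none has a group transitive on the underlying $n$-set. We then treat the odd graphs $K(2k+1,k)$. We show that all but finitely many such codes with a $2$-homogeneous group consist of the hyperplanes of a binary projective space. We also show that exactly two O'Nan--Scott types of primitive group occur, and we construct codes with imprimitive groups from flag-transitive $1$-designs. This solves two problems of Crnkovi\'c, Hawtin, Mostarac and \v Svob, and a third up to finitely many codes.
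\end{abstract}

\section{Introduction}

A \emph{code} in a finite connected graph $\varGamma$ is a set $C$ of at least two vertices, called \emph{codewords}. The least distance between distinct codewords is the \emph{minimum distance} $\delta$. We write $C_1$ for the set of vertices at distance exactly $1$ from $C$, and $\Aut(C)$ for the group of automorphisms of $\varGamma$ that preserve $C$. The code corrects one error precisely when $\delta\geq3$.

\begin{definition}
A code $C$ is \emph{neighbour-transitive} if both $C$ and $C_1$ are orbits of $\Aut(C)$.
\end{definition}

Codes in graphs go back to Biggs \cite{Biggs} and Delsarte \cite{Delsarte}, and the programme of classifying the highly symmetric ones is surveyed in \cite{HP}. For Johnson graphs see Liebler and Praeger \cite{LP} and Neunh\"offer and Praeger \cite{NP}. Crnkovi\'c, Hawtin, Mostarac and \v Svob \cite{CHMS} began the study of Kneser graphs. They classified the codes with $\delta\geq5$ for which $\Aut(C)$ is also transitive on the vertices at distance $2$ from $C$, by passing to a Johnson graph. For neighbour-transitive codes, where this passage is not available, they obtained necessary conditions and posed three problems. We take up these problems here.

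The vertices of the Kneser graph $K(n,k)$ are the $k$-subsets of an $n$-set $\Omega$, with disjoint subsets adjacent. We always take $k\geq 2$ and $n=2k+r$ with $r\geq1$. For $r=1$ this is the \emph{odd graph} $O_{k+1}$. It is convenient to set aside the points common to all codewords.

\begin{definition}\label{def:pad}
Let $\FF$ be a set of at least two $j$-subsets of a $v$-set $V$, with no point common to all of them. Put $m=v-j$ and let $1\leq r\leq v-2j$. Choose a set $U$ of $v-2j-r$ new points, and define
\[
 C(\FF,r)=\{U\cup F\mid F\in\FF\}.
\]
This is a code in the graph $K(2m-r,m-r)$ on $\Omega=U\cup V$.
\end{definition}

Every code in a Kneser graph has this form, with $U$ the intersection of its codewords. Our first result is a complete classification for all Kneser graphs other than the odd graphs. It assumes nothing about the action on $\Omega$.

\begin{theorem}\label{thm:main}
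Let $C$ be a code in $K(n,k)$ with $n\geq2k+2$. Then $C$ is neighbour-transitive with $\delta\geq3$ if and only if, up to relabelling points, $C=C(\FF,r)$ with $\FF$ and $r$ as in a line of Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{rllllll}
\hline
 & $v$ & $\FF$ & $m$ & $G$ & $G_B^B$ & $r$\\ \hline
1 & $\frac{q^d-1}{q-1}$ & hyperplanes of $\pg_{d-1}(q)$; $d,q\geq3$ & $q^{d-1}$ & $\PGaL_d(q)$ & $\AGaL_{d-1}(q)$ & 2\\
2 & $2^{2e}$ & translates of $\QQ^-$ in $\QQ$; $e\geq2$ & $2^{2e-1}+2^{e-1}$ & $2^{2e}{:}\Sp_{2e}(2)$ & $\Sp_{2e}(2)$ & 2\\
3 & $2^{2e}$ & affine images of $\QQ^-$ in $\QQ$; $e\geq3$ & $2^{2e-1}+2^{e-1}$ & $\AGL_{2e}(2)$ & $\Sp_{2e}(2)$ & 2\\
4 & $2^{2e-1}-2^{e-1}$ & the sets $\QQ^-\setminus B_w$; $e\geq3$ & $2^{2e-2}$ & $\Sp_{2e}(2)$ & $2^{2e-2}{:}\Sp_{2e-2}(2)$ & 2\\
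5 & 16 & the 112 Nordstrom--Robinson hexads & 10 & $2^4{:}\alt_7$ & $\alt_6$ & 2\\
6 & 22 & the 77 hexads & 16 & $\mg_{22}{:}2$ & $2^4{:}\s_6$ & 2\\
7 & 22 & one orbit of 176 heptads & 15 & $\mg_{22}$ & $\alt_7$ & 2\\
8 & 22 & all 352 heptads & 15 & $\mg_{22}{:}2$ & $\alt_7$ & 2\\
9 & 23 & the 253 heptads & 16 & $\mg_{23}$ & $2^4{:}\alt_7$ & 2, 3\\
10 & 23 & the 506 octads & 15 & $\mg_{23}$ & $\alt_8$ & 2\\
11 & 24 & the 759 octads & 16 & $\mg_{24}$ & $2^4{:}\alt_8$ & 2, 3\\
12 & 176 & blocks of the Higman design & 126 & $\HS$ & $\PSU_3(5){:}2$ & 2\\
13 & 276 & the 100-point orbits of subgroups $\HS$ & 176 & $\Co_3$ & $\HS$ & 2\\ \hline
\end{tabular}
\caption{The codes $C(\FF,r)$ in $K(2m-r,m-r)$. Here $G=\Aut(\FF)$, and $G_B^B$ is the group induced on $B=V\setminus F$ by its stabiliser, for $F\in\FF$. The families are described in Section~\ref{sec:prelim}.}
\label{tab}
\end{table}

In every line $U$ is non-empty. The second alternative of \cite[Theorem~1.4]{CHMS} can therefore be dropped.

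\begin{corollary}\label{cor}
If $C$ is a neighbour-transitive code in $K(n,k)$ with $\delta\geq3$, and $\Aut(C)$ is transitive on $\Omega$, then $n=2k+1$.
\end{corollary}

Theorem~\ref{thm:main} rests on a classification of transitive groups in which a set stabiliser is $2$-homogeneous on more than half of the points (Theorem~\ref{thm:jordan}). The designs in Table~\ref{tab} are classical, and many occur in related classifications. Those classifications impose conditions that we do not have: on the pointwise stabiliser of $F$ \cite{Kantor}, on the action on $F\times B$ \cite{LP,NP}, or on the blocks through a point \cite{CHLW}.

Problem~1.5 of \cite{CHMS} asks for the codes whose group is $2$-homogeneous on $\Omega$.

\begin{theorem}\label{thm:2hom}
There is an absolute constant $n_0$ with the following property. Let $C$ be a neighbour-transitive code in $K(n,k)$ with $\delta\geq3$ and with $\Aut(C)$ $2$-homogeneous on $\Omega$. Then $n=2k+1$ and one of the following holds.
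\begin{enumerate}[{\rm (1)}]
 \item $C$ is the set of hyperplanes of $\pg_{d-1}(2)$, where $d\geq3$.
 \item $n=11$, and $C$ is the set of blocks of $S(4,5,11)$ or one of the two $\PSL_2(11)$-orbits on this set, of lengths $11$ and $55$.
 \item $n=23$, and $C$ is one of the two codes of Example~\ref{ex:m23}, of sizes $1288$ and $17710$.
 \item $n\leq n_0$, and $\Aut(C)$ has socle $\PSL_d(q)$ with $q\geq5$, acting on the points of $\pg_{d-1}(q)$.
\end{enumerate}
All the codes in {\rm (1)--(3)} satisfy the hypotheses.
\end{theorem}

Part (4) does occur (Example~\ref{ex:triangle}). We have not computed $n_0$ or determined the finitely many codes in this part.

\begin{problem}
Is Example~\ref{ex:triangle} the only code in Theorem~\ref{thm:2hom}~(4)?
\end{problem}

Our last two results answer \cite[Problems~1.7 and 1.8]{CHMS}. They show that many more examples appear in odd graphs once $2$-homogeneity is dropped.

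\begin{theorem}\label{thm:types}
Let $C$ be a neighbour-transitive code in a Kneser graph with $\delta\geq3$. If $\Aut(C)$ is primitive on $\Omega$, then it is of almost simple or product action type. Both types occur with $\delta$ arbitrarily large and with $\Aut(C)$ not $2$-homogeneous.
\end{theorem}

\begin{theorem}\label{thm:imp}
Let $(V,\BB)$ be any flag-transitive $1$-design with $v$ points and block size $m$, where $v/2<m<v$ and $\gcd(2m,v)=1$. There are infinitely many neighbour-transitive codes $C$ in odd graphs with $\delta\geq3$ such that $\Aut(C)$ is transitive on $\Omega$, the set $V$ is a block of imprimitivity, and $\BB$ consists of the non-empty sets $V\setminus\alpha$ with $\alpha\in C$.
\end{theorem}

Section~\ref{sec:prelim} collects notation and background. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonodd}. Section~\ref{sec:proj} deals with projective groups, which form the hardest case of Theorem~\ref{thm:2hom}. Theorems~\ref{thm:2hom} and~\ref{thm:types} are proved in Section~\ref{sec:prim}, and Theorem~\ref{thm:imp} in Section~\ref{sec:imp}. Our classification results depend on the classification of the finite simple groups.

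\section{Preliminaries}\label{sec:prelim}

We first restate neighbour-transitivity in terms of $\FF$; compare \cite[Lemma~6.3]{CHMS}.

\begin{lemma}\label{lem:translate}
The code $C=C(\FF,r)$ has $\delta\geq3$ if and only if $U\cup(F\cap F')\neq\emptyset$ and $|F\setminus F'|>r$ for all distinct $F,F'\in\FF$. In that case $C$ is neighbour-transitive if and only if $\Aut(\FF)$ is transitive on $\FF$ and the stabiliser of $F\in\FF$ is $r$-homogeneous on $V\setminus F$.
\end{lemma}

\begin{proof}
The neighbours of $U\cup F$ are the $(m-r)$-subsets of the $m$-set $V\setminus F$. So the first two conditions say that distinct codewords are non-adjacent and have no common neighbour. When they hold, each vertex of $C_1$ determines its adjacent codeword. The second claim follows, since $\Aut(C)=\Sym(U)\times\Aut(\FF)$.
\end{proof}

In an odd graph the distance between two vertices is
\begin{equation}\label{eq:dist}
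 d(\alpha,\beta)=\min\{2|\alpha\setminus\beta|,\ 2|\alpha\cap\beta|+1\}.
\end{equation}

A $2$-homogeneous group of degree $v\geq5$ is primitive, has trivial centre, and has a unique minimal normal subgroup, its socle. By \cite[Theorem~9.4B and Section~7.7]{DM}, either it is affine or its socle is one of
\begin{itemize}
 \item $\alt_v$, $\PSL_d(q)$, $\PSU_3(q)$, $\Sz(q)$ or $\Ree(q)'$, in the natural action;
 \item $\Sp_{2e}(2)$ with $e\geq3$ and $v=2^{2e-1}\pm2^{e-1}$;
 \item $\PSL_2(11)$ ($v=11$), $\mg_{11}$ ($v=12$), $\alt_7$ ($v=15$), $\mg_v$, $\HS$ ($v=176$) or $\Co_3$ ($v=276$).
\end{itemize}
Facts about individual simple groups are taken from \cite{Atlas}. By Zsigmondy's theorem, if $x\geq2$, $i\geq3$ and $(x,i)\neq(2,6)$, then $x$ has order exactly $i$ modulo some prime. We call such a prime a \emph{primitive divisor} of $x^i-1$.

Let $W$ be a symplectic space of dimension $2e$ over $\F_2$, and let $\QQ$ be the set of quadratic forms that polarise to its bilinear form. Then $\QQ$ is an affine space over $W$, with $\varphi+w=\varphi+(w,\cdot\,)$. It splits into the sets $\QQ^+$ and $\QQ^-$ of hyperbolic and elliptic forms, on each of which $\Sp_{2e}(2)$ is $2$-transitive. The forms $\varphi$ and $\varphi+w$ have the same type if and only if $\varphi(w)=0$.

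For $w\neq0$, the transvection $t_w$ fixes $\varphi$ if and only if $\varphi(w)=1$. Translation by $w$ pairs these fixed forms, and each pair contains one form of each type. Hence the set
\[
 B_w=\{\varphi\in\QQ^-\mid\varphi(w)=1\}
\]
is an affine space over $w^\perp/\langle w\rangle$. The stabiliser of $w$ induces $2^{2e-2}{:}\Sp_{2e-2}(2)$ on it. A non-constant quadratic function over $\F_2$ takes each value on at least a quarter of its domain, and no $\varphi\in\QQ$ vanishes on a subspace of dimension greater than $e$. Therefore, for $e\geq3$,
\begin{equation}\label{eq:quarter}
 |A\cap\QQ^\pm|\leq 3\cdot2^{2e-4}<|\QQ^\pm|/2
\end{equation}
for every affine subspace $A$ of $\QQ$ of codimension at least $2$.

For the Mathieu groups see \cite[Chapters~10 and 11]{CS}. A \emph{Golay set} is the support of a word of the extended binary Golay code, and has size $0$, $8$, $12$, $16$ or $24$. In lines 6--11 of Table~\ref{tab}, $V$ is a subset of the $24$ points, and $\FF$ consists of intersections of $V$ with octads, of the size indicated. Every coset of the Golay code has either a unique member of size at most $3$, or six members of size $4$ (\emph{tetrads}) that partition the points (a \emph{sextet}). Applied to the coset of an orbit, this gives the following.

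\begin{lemma}\label{lem:golay}
Let $B$ be an orbit of $H\leq\mg_{24}$ with $|B|\geq4$. Then either $B$ becomes a Golay set on adding at most three points, or $H$ preserves a sextet whose tetrads are congruent to $B$ modulo the Golay code.
\end{lemma}

Line 5 consists of the supports of the words of weight $6$ in the Nordstrom--Robinson code. These are the images of $\QQ^-$, for $e=2$, under $2^4{:}\alt_7$ with $\alt_7>\Sp_4(2)'$. The Higman design in line 12 is the symmetric $2$-$(176,50,14)$ design admitting $\HS$.

\section{Non-odd case}\label{sec:nonodd}

We begin with the examples.

\begin{lemma}\label{lem:examples}
Each code in Table~\ref{tab} is neighbour-transitive, with $\delta\geq3$ and $U\neq\emptyset$.
\end{lemma}

\begin{proof}
In each line $v-2j=2m-v\geq4$, so $U\neq\emptyset$. The groups $G_B^B$ act in their usual $2$-transitive representations. They are $3$-homogeneous exactly in lines 9 and 11, and are never $4$-homogeneous. By Lemma~\ref{lem:translate}, it remains to show that $|F\setminus F'|>r$ for distinct $F,F'\in\FF$.

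In lines 1 and 2 this number is $q^{d-2}$ and $2^{2e-2}$, respectively. In line 3 it is at least $2^{2e-3}$, because $F$ and $F'$ are the supports of distinct quadratic functions. In line 4 it is at least $2^{2e-4}$, by \eqref{eq:quarter}. In line 5 it is at least $3$, because the Nordstrom--Robinson code has minimum distance $6$. Two octads share at most four points, which gives the lower bound $3$ in line 8 and $4$ in the rest of lines 6--11. In line 12 the number is $36$.

In line 13 we have $|\FF|=11178$. The group $G_B=\HS$ is $2$-transitive on $B$ and transitive on $F\times B$. If $|F\setminus F'|$ were $1$ or $2$, then the $G_B$-orbit of $F'$ would have length at least $17600$ or $\binom{176}{2}$, respectively. Both numbers exceed $|\FF|$.
\end{proof}

The converse comes from the following result on permutation groups.

\begin{theorem}\label{thm:jordan}
Let $G$ be a transitive permutation group on a $v$-set $V$, and let $B$ be an $m$-subset with $v/2+1\leq m<v$. Suppose that $G_B$ is $2$-homogeneous on $B$, and that $|B\setminus B^g|\geq3$ whenever $g\in G\setminus G_B$. Then $\{V\setminus B^g\mid g\in G\}$ is one of the families in Table~\ref{tab}, and $G$ is contained in the group listed there.
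\end{theorem}

Until this theorem is proved we keep its hypotheses and put $H=G_B$. Note that $m\leq v-3$, so $v\geq8$ and $m\geq5$. Also $G$ does not contain $\alt_v$.

\begin{lemma}\label{lem:G2hom}
The group $G$ is $2$-homogeneous on $V$.
\end{lemma}

\begin{proof}
Each point lies in a proportion $m/v>1/2$ of the images of $B$. So every pair of points lies in some image of $B$, and all pairs inside $B$ are equivalent under $H$.
\end{proof}

Intersections with lines were used for Johnson graphs in \cite{LP}. The geometric part of the next lemma also follows from Ueberberg \cite{Ueb}, but a direct argument is short.

\begin{lemma}\label{lem:lines}
The group $G$ is not affine of odd degree. If $G\leq\PGaL_d(q)$ acts on the points of $\pg_{d-1}(q)$ with $d\geq3$, then line~1 holds.
\end{lemma}

\begin{proof}
If $G\leq\AGL_1(p)$ with $p$ prime, then $H$ contains no non-trivial translation. So $H$ is abelian, which is impossible. Thus we may take $V$ to be $\pg_{d-1}(q)$ with $d\geq3$, or $\ag_d(q)$ with $d\geq2$ and $q$ an odd prime.

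Call a line a \emph{secant} if it has at least two points in $B$. All secants have the same number $t+1$ of points in $B$. Let $l$ be the size of a line. A point outside $B$ is on at most $m/(t+1)$ secants, so
\[
 \frac{m(m-1)}{(t+1)t}\,(l-1-t)\leq (v-m)\,\frac{m}{t+1}.
\]
As $v-m<m-1$, we get $t>(l-1)/2$. In both cases $t\geq(q+1)/2>\sqrt q$. From now on we work in the projective space, taking the projective closure in the affine case. The set $B$ spans this space and is a proper subset of it, so $t<q$.

Consider a plane containing three non-collinear points of $B$. It has $1+\rho t$ points in $B$, each on $\rho$ secants of the plane, where $t+1\leq\rho\leq q+1$. The number of its lines that meet $B$ is
\[
 g(\rho)=(1+\rho t)\Big(q+1-\frac{\rho t}{t+1}\Big).
\]
The function $g$ is concave. Its values at $t+1$ and $q$ exceed $q^2+q+1$ by the positive amounts $(q-t)(t^2-q)$ and $q(t^2-q)/(t+1)$. Hence $\rho=q+1$. Counting along the lines through a point of the plane outside $B$ shows that $t+1$ divides $1+(q+1)t$. So $t+1$ divides $q$, and $t+1=q$.

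Since $\rho=q+1$ in every such plane, the secants through a point of $B$ form a subspace of the quotient geometry. As $B$ spans, every line meeting $B$ is a secant. Thus every line has $1$ or $q+1$ points outside $B$, and $B$ is the complement of a hyperplane. In the affine case this gives $m=v$, a contradiction. In the projective case, $m\geq v/2+1$ forces $q\geq3$, and $G$ is transitive on hyperplanes because it is transitive on points.
\end{proof}

The binary affine and symplectic cases use the following observation.

\begin{lemma}\label{lem:binary}
Let $L$ be a $2$-homogeneous group of degree $m\geq11$ with $O_2(L)=1$ and socle $T$. If $L$ embeds in $\GL_D(2)$ with $2^D<5m$, then one of the following holds.
\begin{enumerate}[{\rm (1)}]
 \item $T=\Sp_{2c}(2)$ with $c\geq3$, and $D\geq2c$.
 \item $T=\PSL_c(2)$ and $m=2^c-1$, or $T=\alt_7$ and $m=15$.
 \item $T=\PSL_c(4)$ with $c\geq4$, and $D=2c$.
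 \item $T=\PSU_3(3)$ or $\PSL_2(8)$, with $m=28$ and $D\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $11$ or $13$ divides $|L|$ then $D\geq10$, and if $23$ divides $|L|$ then $D\geq11$. This excludes $m\leq14$ and all sporadic socles.

If $L$ is affine then $m$ is odd. The $L$-orbits on non-trivial characters of $T$ have length at least $(m-1)/2$, so $D\geq(m-1)/2$. If $T$ is $\alt_m$, or $\PSL_c(q)$ with $q$ odd, then $D\geq(m-2)/2$ by \cite[Section~5.3]{KL}. For $m\geq15$ these bounds contradict $2^D<5m$. For $\PSU_3(q)$ with $q$ odd and for $\Ree(q)$ with $q>3$, the same source gives $D\geq q(q-1)$. The group $\Ree(3)'=\PSL_2(8)$ has an element of order $9$, so $D\geq 6$. From these groups only part (4) survives.

For even $q$, primitive divisors give $2^D\geq q^4$ for $\Sz(q)$ and $2^D\geq q^6$ for $\PSU_3(q)$, and both bounds are too large. The group $\PSL_3(4)$ contains the sharply $2$-transitive group $3^2{:}Q_8$, so $D\geq8$, which is again too large. For the other groups $\PSL_c(q)$ with even $q\geq4$, primitive divisors give $2^D\geq q^c>(q-1)m$, and part (3) follows. The remaining socles are those of parts (1) and (2).
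\end{proof}

We state the next lemma independently of $G$, as it will be used twice.

\begin{lemma}\label{lem:affine}
Let $L\leq\AGL_D(2)$ be $2$-homogeneous on an orbit $A$ with $2^{D-1}<|A|\leq2^D-3$. Then $D=2e$, and the affine space can be identified with $\QQ$ so that $A=\QQ^+$ and $L\geq\Sp_{2e}(2)'$.
\end{lemma}

\begin{proof}
The set $A$ spans the space, so $L$ is faithful on $A$. As $|A|$ is not a power of $2$, we have $O_2(L)=1$. Hence $L$ embeds in $\GL_D(2)$.

If $|A|\leq10$, then $(|A|,D)$ is $(5,3)$, $(9,4)$ or $(10,4)$. The first fails because $5\nmid168$. In the second, either $L$ is affine and $2$-transitive, which requires $D\geq8$, or $L$ has an element of order $9$, which requires $D\geq6$. In the third the socle is $\alt_6=\Sp_4(2)'$. If $|A|\geq11$, then the bounds on $|A|$ exclude parts (2)--(4) of Lemma~\ref{lem:binary}. In all cases $D=2e$, the socle is $T=\Sp_{2e}(2)'$, and $|A|=2^{2e-1}+2^{e-1}$.

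Up to an automorphism of $T$, the linear action of $T$ is the natural one \cite[Section~5.4]{KL}. Take a point of $A$ as origin. Its stabiliser in $T$ preserves a hyperbolic quadratic form; for $e=2$ this stabiliser is a Sylow $3$-normaliser. The stabiliser is transitive on the other $|A|-1$ points of $A$, and these outnumber the non-singular vectors. So $A$ is the zero set of the form.
\end{proof}

\begin{lemma}\label{lem:sp}
If $G=\Sp_{2e}(2)$ with $e\geq3$ and $V=\QQ^\pm$, then line~4 holds.
\end{lemma}

\begin{proof}
The forms fixed by $g\in G$, if there are any, make up an affine subspace with direction $C_W(g)$. By \eqref{eq:quarter}, a non-identity element fixing $B$ pointwise is a transvection. So the kernel of $H$ on $B$ lies in $O_2(H)$.

Suppose that $O_2(H)=1$. We have $m\geq15$ and $2^{2e}<5m$, so Lemma~\ref{lem:binary} applies to $H$. Part (1) gives $c<e$ and $m<v/2$. If $m=15$, then $v=28$ and an element of order $7$ fixes a point, whereas $7\nmid|\mathrm O_6^-(2)|$. Otherwise part (2) gives $c\geq\max\{5,2e-2\}$. There is then an odd $i$ with $e<i\leq c$, and a primitive divisor of $2^i-1$ does not divide $|G|$. In part (3), a Singer subgroup of $\PSL_e(4)$ has order at least $(4^e-1)/9>2^e+1$. It contains an element whose order is a primitive divisor of $2^{2e}-1$, but the centraliser in $G$ of such an element has order $2^e+1$. In part (4) we have $v=36$. The socle has no proper subgroup of index at most $8$, so it fixes a point outside $B$. It then lies in $\mathrm O_6^+(2)\cong\s_8$, which is impossible for the same reason.

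Hence $R=O_2(H)\neq1$, and $I=C_W(R)\cap[W,R]$ is a non-zero totally isotropic subspace invariant under $H$. Restriction of forms to $I$ partitions $B$ into at most $2^e<m$ classes. By primitivity there is only one class, so $I=\langle w\rangle$ by \eqref{eq:quarter}. Now $t_w$ centralises $H$, and so it preserves the unique largest orbit $B$ of $H$. Thus $t_w\in Z(H)$, and $t_w$ is trivial on $B$. It fixes $2^{2e-2}$ forms of each type, so $V=\QQ^-$, $B\subseteq B_w$ and $|B_w\setminus B|<2^{e-2}$.

If $|B_w\setminus B|\geq3$, then Lemma~\ref{lem:affine} gives $|B_w\setminus B|=2^{2e-3}-2^{e-2}$, which is too large. If $|B_w\setminus B|$ is $1$ or $2$, then some $g$ fixing $w$ has $1\leq|B\setminus B^g|\leq2$. Therefore $B=B_w$.
\end{proof}

\begin{lemma}\label{lem:rankone}
The socle $T$ of $G$ is not $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ or $\Ree(q)'$ in its natural action.
\end{lemma}

\begin{proof}
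Suppose otherwise, and write $v=p^a+1$ with $p$ prime. A non-identity element of $G$ fixes at most half of the points, so $H$ is faithful on $B$. Since $|G:T|<\binom m2\leq|H|$, the socle $S$ of $H$ is a proper subgroup of $T$. It is not a $p$-group, because $p^a/2<m<p^a$.

We now use the subgroup lists in \cite[Chapter~8]{BHR}. An elementary abelian $p'$-subgroup of $T$ has order at most $v/2$, unless $T=\PSL_2(q)$ and its order is $q\pm1>v-3$. A proper non-abelian simple subgroup of $T$ is the socle of a $2$-transitive group of degree greater than $v/2$ only in the case $\alt_5<\PSL_2(9)$, with degree $6$. But elements of order $5$ in $\PSL_2(9)$ have no fixed points on $V$.
\end{proof}

\begin{lemma}\label{lem:sporadic}
If the socle of $G$ is sporadic, or is $\PSL_2(11)$ with $v=11$, then one of lines 6--13 holds.
\end{lemma}

\begin{proof}
Note that $\binom m2$ divides $|G|$. For $v\leq12$ this forces $(v,m)=(12,9)$. Then $G$ is $3$-transitive, contrary to the condition on $|B\setminus B^g|$.

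Let $22\leq v\leq24$. Regard $G$ as a subgroup of $\mg_{24}$, and let $Z$ be the set of points outside $V$. Divisibility gives $m\in\{12,15,16,21\}$, and $m=21$ is excluded as before. The group $H$ is primitive on $B$ and $m>6$, so $H$ preserves no sextet. Apply Lemma~\ref{lem:golay}.

If $m=12$, then $B$ is a dodecad and $|Z|=2$. So $H\leq\mg_{10}{:}2$, whose order is prime to $11$. If $m=16$, then $B$ is the complement of an octad containing $Z$, which gives lines 6, 9 and 11. If $m=15$, then the complement of $B$ is $O\cup\{z\}$ for an octad $O$. Were $z\notin Z$, the pointwise stabiliser $2^4$ of $O$ would lie in $G$ and contain an element $g$ with $|B\setminus B^g|=1$. So $z\in Z$, which gives lines 7, 8 and 10.

Finally let $G$ be $\HS$ or $\Co_3$, so that $89\leq m\leq173$ or $139\leq m\leq273$. Non-identity elements fix at most $36$ points, so $H$ is faithful on $B$. If $H$ is affine or has rank one Lie type, then $m$ or $m-1$, respectively, is a prime power dividing $|G|$. This prime power is $125$ or $128$ for $\HS$, and $243$ or $256$ for $\Co_3$. Lagrange's theorem leaves only the socle $\PSU_3(5)$ in $\HS$. The remaining $2$-transitive groups of these degrees have order divisible by $13$, $17$, $19$ or $127$, except for $\HS$ itself, with $m=176$.

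There are two classes of subgroups $\PSU_3(5)$ in $\HS$, with orbit lengths $1+175$ and $50+126$. There is one class of subgroups $\HS$ in $\Co_3$, with orbit lengths $100+176$. This gives lines 12 and 13.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
By Lemmas~\ref{lem:G2hom}, \ref{lem:lines} and \ref{lem:sp}--\ref{lem:sporadic}, we may assume that $G=2^D{:}G_0$ is affine. Lemma~\ref{lem:affine} gives $D=2e$, $B=\QQ^+$ and $G_0\geq\Sp_{2e}(2)'$. For $e\geq3$, the group $\Sp_{2e}(2)$ is maximal in $\GL_{2e}(2)$ (see \cite{KL,BHR}), so line 2 or 3 holds.

For $e=2$, the group $G_0$ is $\alt_6$, $\s_6$, $\alt_7$ or $\alt_8$. The first two give line 2. The two choices of $\alt_7$ are conjugate under $\s_6$, and give line 5. Under $\AGL_4(2)$, the images of $\QQ^-$ are the sets consisting of an affine basis and its sum. Two of these can share four points, so $G_0\neq\alt_8$.
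\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
Let $C=C(\FF,r)$ be neighbour-transitive with $\delta\geq3$ and $r\geq2$. Put $G=\Aut(\FF)$ and $B=V\setminus F$, where $F\in\FF$. By Lemma~\ref{lem:translate}, $G_B$ is $r$-homogeneous on $B$. Since $2\leq r\leq m-2$, it is $2$-homogeneous by the Livingstone--Wagner theorem \cite[Section~9.4]{DM}. The images of $B$ cover $V$, so $G$ is transitive on $V$. Moreover $2m-v\geq r\geq2$, and $|B\setminus B^g|>r$ for $g\notin G_B$.

Theorem~\ref{thm:jordan} now identifies $\FF$ and $G$. The degree of homogeneity of $G_B^B$, recorded in the proof of Lemma~\ref{lem:examples}, restricts $r$ to the listed values. That lemma also gives the converse and the corollary.
\end{proof}

\section{Projective case}\label{sec:proj}

In an odd graph, the stabiliser of a codeword need only be transitive on its complement, which has size $(n+1)/2$. Secants then need not have equal sizes, and a different method is required. The aim of this section is the following result.

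\begin{theorem}\label{thm:proj}
There is an absolute constant $n_0$ such that, if $q\geq5$, $d\geq2$ and $n=(q^d-1)/(q-1)>n_0$, then no subgroup of $\PGaL_d(q)$ has an orbit of length $(n+1)/2$ on points.
\end{theorem}

Suppose that there is such a subgroup. Let $H$ be its preimage in $\GaL_d(q)$, and write $q=p^f$ with $p$ prime. Put
\[
 N=(q-1)(n+1)=q^d+q-2.
\]
Then $H$ has an orbit $X$ on vectors of length $N/2$. This length exceeds $q^d/2$ and is prime to $p$. We will use the bound
\begin{equation}\label{eq:gcd}
 \gcd(N,q^b-1)\leq 2q^{\lceil b/2\rceil}\leq 2q^{2b/3}\qquad(b\geq2).
\end{equation}
To see this, let $i$ be the remainder of $d$ modulo $b$. The greatest common divisor divides both $q^i+q-2$ and $(q-2)q^{b-i}+1$. Use the first if $i\leq\lceil b/2\rceil$, and the second otherwise.

Call a semilinear group \emph{primitive} if it is irreducible and preserves no direct sum decomposition into two or more subspaces. The next lemma uses order comparisons of the kind in \cite{Liebeck}, and fixed spaces of Sylow subgroups as in \cite{GLPST}. Throughout, `bounded' means bounded by an absolute constant.

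\begin{lemma}\label{lem:primitive}
There is an absolute constant $c$ with the following property. Let $W$ be an $\F_q$-space of dimension at least $2$, and let $K\leq\GaL(W)$ be primitive. If $K$ has an orbit $Y$ such that $|Y|>|W|/2$ and $|Y|$ divides $N/2$, then $|W|\leq c$.
\end{lemma}

\begin{proof}
Choose a field $\F_Q\supseteq\F_q$ of endomorphisms of $W$ that is maximal subject to being normalised by $K$. Write $|W|=Q^a$. Let $\OO$ be the set of one-dimensional $\F_Q$-subspaces that meet $Y$. It is a $K$-orbit of length prime to $p$, and it contains more than half of the points of $\pg_{a-1}(Q)$.

The stabiliser of a member of $\OO$ induces on it a subgroup of $\GaL_1(Q)$ with an orbit longer than $(Q-1)/2$. The linear part of this subgroup has order $h>(Q-1)/(2\log_2Q)$, where $h$ divides $Q-1$ and $h|\OO|$ divides $|Y|$. If $\OO$ contains every point, then $h|\OO|$ divides $Q^a-1$, and \eqref{eq:gcd} bounds $|W|$. So assume that $\OO$ omits a point. In particular $a\geq2$.

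Adjoin $Z=\F_Q^*$ to $K$, which does not change $\OO$, and put $K_0=K\cap\GL_a(Q)$. By Clifford's theorem and the choice of $Q$, each normal subgroup of $K$ inside $K_0$ acts homogeneously, with absolutely irreducible constituents. In particular the abelian ones lie in $Z$. The generalised Fitting subgroup of $K_0$ is therefore a central product $Z\circ R_1\circ\dots\circ R_s$, where each $R_i$ is quasisimple or an extraspecial $p'$-group. Correspondingly, $W$ is a tensor product of absolutely irreducible $R_i$-modules $W_i$, of dimensions $a_i\geq2$, and a multiplicity space. Thus $s\leq\log_2a$. Let $A_i$ be the number of automorphisms of $ZR_i$ that centralise $Z$. The generalised Fitting subgroup contains its centraliser, so
\begin{equation}\label{eq:order}
 Q^{a-1}/2<|\OO|\leq|K/Z|\leq s!\,A_1\cdots A_s\log_2Q .
\end{equation}

\emph{Step 1: factors in characteristic $p$.} We show that only finitely many simple groups of Lie type in characteristic $p$ can be central quotients of an $R_i$. Discarding finitely many, including ${}^3D_4(2)$, suppose that $L=R_i$ is a quotient of a simply connected group of Lie type with field parameter $q_0$, a power of $p$. We use the representation theory in \cite[Section~2.8]{GLS}.

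Since $p\nmid|\OO|$ and $L$ is subnormal, every point of $\OO$ is fixed by a Sylow $p$-subgroup of $L$. Such a subgroup $S$ fixes exactly one point of $W_i$, spanned by a highest weight vector. Over $\overline{\F}_p$, Steinberg's theorem writes $W$ as a tensor product of Frobenius twists of restricted modules and a space on which $L$ is trivial. The vectors fixed by $S$ are pure tensors. If two tensor factors had dimension greater than $1$, then a non-zero quadratic polynomial would vanish on $Y$. But such a polynomial vanishes on a proportion at most $2/Q<1/2$ of $W$. So $W$ is a twist of a single restricted module, and $\OO$ is the $L$-orbit of its highest weight point. As $W$ is invariant under the $Q$-th power twist, uniqueness in Steinberg's theorem shows that $Q$ is a power of $q_0$.

If $q_0=2$, then $W$ is realised over $\F_2$ or $\F_4$, while $Q\geq8$. So $\OO$ lies in a proper subgeometry, which has fewer than half of the points. Hence $q_0\geq3$. Let $\Pi$ be the hyperplane fixed by $S$. By the Bruhat decomposition, $\OO\setminus\Pi$ is a single $S$-orbit, and its length is a power of $q_0$. If this length is less than $Q^{a-1}$, then
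\[
 |Y|/|W|\leq 1/Q+1/q_0<1/2,
\]
since $Q\geq5$ is a power of $q_0$. Otherwise the points outside $\OO$ all lie in $\Pi$, and they span a non-zero proper $L$-submodule. Both conclusions are contradictions.

\emph{Step 2: small factors.} By Step 1 and the degree bounds in \cite[Section~5.3]{KL} and \cite{James}, we have $\log A_i=O(\sqrt{a_i}\log a_i)$, unless $R_i=\alt_t$ and $W_i$ is its fully deleted permutation module. In that case $t\leq a_i+2$. If every such exceptional factor has $a_i\leq a^{2/3}$, or if $a$ is bounded, then \eqref{eq:order} gives
\[
 Q^{a-1}/\log_2Q\leq\exp\big(O(a^{2/3}\log^2a)\big).
\]
This bounds both $Q$ and $a$.

\emph{Step 3: a large alternating factor.} We may now assume that $R_1=\alt_t$, that $W_1$ is its fully deleted module, that $a_1>a^{2/3}$, and that $t$ is large. Then $R_1$ is normal in $K$. So $W=W_1\otimes M$ and $K\leq\s_t\times\GaL(M)$, where $\mu=\dim M<\sqrt t$. Put $z=|M|\geq5$.

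The module $W$ is the sum-zero subspace of $M^t$, modulo the constant vectors when $p$ divides $t$. The preimage of $Y$ has more than $z^{t-1}/2$ elements, and it meets at most $z\,|\GaL(M)|\leq z^{\mu+2}$ orbits of $\s_t$. So the largest $\s_t$-orbit occupies a proportion
\begin{equation}\label{eq:theta}
 \theta>z^{-\mu-3}/2
\end{equation}
of $M^t$. If $z\geq t$, this gives $2\,t!>t^{t-\sqrt t-3}$, which is false for large $t$. If $z<t$, then each symbol occurs at least $t/(2z)$ times in the vectors of a largest orbit. Stirling's formula gives
\[
 \theta\leq 3\sqrt t\,(\pi t/z)^{-z/2}\leq 3t^{-2}z^{5/2}\pi^{-z/2}.
\]
Since $\mu\leq\log_2z$, it follows that $\theta z^{\mu+3}=O(t^{-2})$, uniformly in $z$. This contradicts \eqref{eq:theta} for large $t$.
\end{proof}

We next reduce $H$ to primitive groups. As $p\nmid|X|$, we can take centroids of orbits, so non-split extensions cause no difficulty.

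\begin{lemma}\label{lem:reduce}
Either $q^d\leq c^c$, or $d<q\ln2$ and $N/2$ divides $(q-1)^d\,d!\,f$.
\end{lemma}

\begin{proof}
Start with $E_0=\F_q^d$, $H_0=H$ and $X_0=X$. Suppose that $H_i$ preserves a subspace $E_i\neq0$ and has an orbit $X_i\subseteq E_i$ of length prime to $p$. Choose a maximal proper $H_i$-invariant subspace $E_{i+1}$ of $E_i$, and let $\overline X_i$ be the image of $X_i$ in $\overline E_i=E_i/E_{i+1}$. Let $H_{i+1}$ be the stabiliser in $H_i$ of an element of $\overline X_i$. The fibre of $X_i$ over this element is an $H_{i+1}$-orbit of length prime to $p$, so it has a centroid fixed by $H_{i+1}$. Subtracting the centroid gives an $H_{i+1}$-orbit $X_{i+1}\subseteq E_{i+1}$. Continuing until we reach the zero subspace, we obtain
\[
 N/2=\prod_i|\overline X_i|,\qquad \prod_i\frac{|\overline X_i|}{|\overline E_i|}>\frac12 .
\]

Write $\overline E_i$ as a direct sum of $t=t_i$ subspaces permuted by $H_i$, with $t$ as large as possible. They are permuted transitively, and the stabiliser of a summand $W$ induces a primitive group $K$ on it. Identify all the summands with $W$ by elements of $H_i$. For each $K$-orbit $Y$, the number $l$ of components in $Y$ is constant on $\overline X_i$. Choose $Y$ with $l\geq1$, and put $y=|Y|/|W|$. For $0<l<t$ we have $\binom tl y^l(1-y)^{t-l}\leq1/2$. Hence $l=t$, that is, $\overline X_i\subseteq Y^t$. Projection onto $W$ shows that $|Y|$ divides $|\overline X_i|$.

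We have now split the dimension $d$ among summands $W$, each with an orbit $Y$ of length dividing $N/2$. The product of all the ratios $|Y|/|W|$ exceeds $1/2$, and each ratio is at most $1-1/|W|$. By Lemma~\ref{lem:primitive}, each summand is one-dimensional or has size at most $c$. If $q\leq c$, there are fewer than $c$ summands, and $q^d\leq c^c$.

If $q>c$, all the summands are one-dimensional. Then $(1-1/q)^d>1/2$, so $d<q\ln2$. The index $|\overline X_i|=|H_i:H_{i+1}|$ is the product of the index of the linear parts and the index of the images in $\Aut(\F_q)$. The first factor is an orbit length of a monomial group, so it divides $(q-1)^{t_i}t_i!$. The product over $i$ of the second factors divides $f$. This proves the divisibility.
\end{proof}

To finish we need a special case of the $\ell$-adic estimate of Bugeaud and Laurent \cite{BL}. Let $\ell$ be a prime, and let $x,y$ be multiplicatively independent integers congruent to $1$ modulo $\ell$. If $|x|,|y|,d,\ell\leq A$, then the $\ell$-part of $x^d-y$ is at most $\exp(O(\log^4A))$, with an absolute implied constant.

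\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By Lemma~\ref{lem:reduce}, we may assume that $d<q\ln2$ and that $n+1$ divides $2f\,d!\,(q-1)^{d-1}$. It is enough to bound $q$. With $g=\gcd(n+1,(q-1)^{d-1})$ we have
\begin{equation}\label{eq:final}
 q^{d-1}<n+1\leq 2f\,d!\,g .
\end{equation}
Since $n+1\equiv d+1\pmod{q-1}$, we have $g\leq(d+1)^{d-1}$. Also $d!\leq d^{d-1}$, so \eqref{eq:final} gives $q<2fd(d+1)$. Thus $d>q^{1/3}$ when $q$ is large.

The integers $q$ and $2-q$ are multiplicatively independent, as $q\geq5$. Both are congruent to $1$ modulo every prime dividing $q-1$. Applying the Bugeaud--Laurent estimate to $N=q^d-(2-q)$ at each of these primes gives $g\leq\exp(O(\log^5q))$. Using $d!\leq(q\ln2)^d$ in \eqref{eq:final}, we obtain
\[
 (1/\ln2)^d\leq\exp(O(\log^5q)).
\]
Together with $d>q^{1/3}$, this bounds $q$.
\end{proof}

\section{Primitive case}\label{sec:prim}

In this section $n=2k+1$. We describe a code by the complements of its codewords, which have size $m=(n+1)/2$.

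\begin{example}\label{ex:triangle}
Let $C$ consist of the unions of three non-concurrent lines of $\pg_2(5)$. This is a code in $K(31,15)$. The diagonal subgroup is transitive on the $16$ points off the coordinate triangle. Two distinct codewords meet, and a side of one that is not a side of the other has at least three points outside the other. So $C$ is neighbour-transitive with $\delta\geq3$.
\end{example}

\begin{example}\label{ex:m23}
Remove a point $\infty$ from the $24$ points permuted by $\mg_{24}$. We obtain two codes in $K(23,11)$ by taking as complements of codewords
\begin{enumerate}[(a)]
 \item the $1288$ dodecads avoiding $\infty$, which gives the endecad code of \cite{CHMS}; or
 \item the $1771\binom53=17710$ unions of three tetrads of a sextet that avoid $\infty$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:m23}
Both codes of Example~\ref{ex:m23} are neighbour-transitive with $\delta\geq3$. Every orbit of length $12$ of a subgroup of $\mg_{23}$ is a set as in {\rm (a)} or {\rm (b)}.
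\end{lemma}

\begin{proof}
In (a), the stabiliser $\mg_{11}$ is transitive on the dodecad, and distinct codewords share $3$, $5$ or $7$ points. For (b), note that $\mg_{23}$ is transitive on sextets. The stabiliser of a sextet induces $\s_5$ on the five tetrads avoiding $\infty$, and its normal subgroup $2^4$ is transitive on each of them. This gives the transitivity required by Lemma~\ref{lem:translate}.

Suppose that two unions $B,B'$ of three tetrads share exactly $11$ points. Then two tetrads of $B$ form an octad $O\subseteq B'$. The $4$-set $B'\setminus O$ is congruent to $B'$, so it is one of the three tetrads of $B'$. Hence $B\setminus O$ and $B'\setminus O$ are distinct planes of the geometry $\ag_4(2)$ on the complement of $O$. They share three points, which is impossible. Replacing $B'$ by its complement in the $24$ points shows also that $|B\cap B'|\neq1$. So $\delta\geq3$.

Now let $B$ be an orbit of length $12$ of $H\leq\mg_{23}$, and suppose it is not a dodecad. By Lemma~\ref{lem:golay}, $H$ preserves a sextet whose tetrads are congruent to $B$. Each of them meets $B$ in $0$, $2$ or $4$ points. The non-empty intersections have equal sizes, and the tetrad containing $\infty$ is $H$-invariant and so misses $B$. Therefore $B$ is a union of three tetrads.
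\end{proof}

\begin{lemma}\label{lem:noaffine}
Let $n=p^d\geq5$ with $p$ an odd prime. Then $(n+1)/2$ does not divide $|\AGL_d(p)|$.
\end{lemma}

\begin{proof}
For $d\geq2$, use a primitive divisor of $p^{2d}-1$. For $d=1$, the number $(p+1)/2$ would divide $p-1$, which forces $p=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2hom}]
By Corollary~\ref{cor} we have $n=2k+1$. Let $G=\Aut(C)$ and let $B$ be the complement of a codeword. Then $B$ is an orbit of $H=G_B$, so $m$ divides $|G|$. The group $G$ does not contain $\alt_n$, and it is not affine by Lemma~\ref{lem:noaffine}. We go through the remaining socles of odd degree.

For $\Sz(q)$ and $\PSU_3(q)$ we have $q=2^f$. Here $m$ is odd and prime to $n$, so it divides $(q^2-1)f$. But $\gcd(n+1,q^2-1)\leq3$, which gives the contradiction $m\leq3f$.

Let $G\leq\PGaL_d(q)$ act on points; this includes $\alt_7$ of degree $15$. If $q=2$, then $m=2^{d-1}$, so a Sylow $2$-subgroup of $H$ is transitive on $B$. It fixes a hyperplane, and $B$ must be the complement of that hyperplane. This gives (1). If $q=3$ or $4$, then $d\geq3$, and $m$ is $(3^d+1)/4$ or $(2^{2d-1}+1)/3$. A primitive divisor of $3^{2d}-1$ or $2^{4d-2}-1$, respectively, divides $m$ but not $|G|$. If $q\geq5$, then Theorem~\ref{thm:proj} gives (4).

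If $n=11$, then $G$ is $\mg_{11}$ or its subgroup $\PSL_2(11)$. A $5$-set that is not a block of $S(4,5,11)$ has stabiliser of order $20$ in $\mg_{11}$. As $6$ divides $|H|$, the codewords are blocks, and (2) holds. If $G=\mg_{23}$, then Lemma~\ref{lem:m23} gives (3).

Conversely, the codes in (1) plainly satisfy the conditions of Lemma~\ref{lem:translate}, and (3) is covered by Lemma~\ref{lem:m23}. In (2), distinct blocks share between one and three points. The block stabilisers in the three codes are $\s_5$, $\alt_5$ and a dihedral group of order $12$, and each is transitive on the six points outside the block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
The degree $n$ is odd, by Corollary~\ref{cor}, and Lemma~\ref{lem:noaffine} excludes affine groups. A primitive group that is not of affine, almost simple or product action type has degree a power of the order of a non-abelian simple group \cite[Chapter~4]{DM}. Such a degree is even. It remains to give examples.

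Let $s\geq3$ and $l=s^2+2$, and let $\Omega$ be the edge set of the complete graph $K_l$. As complements of codewords take the edge cuts with parts of sizes $(l\pm s)/2$. Each has $(l^2-l+2)/4=(n+1)/2$ edges and is an orbit of its stabiliser in $\s_l$. The symmetric difference of two distinct cuts is a cut, so it has at least $l-1$ edges. At least $\binom{\lceil l/4\rceil}{2}$ edges lie in neither cut. By \eqref{eq:dist} and Lemma~\ref{lem:translate}, the code is neighbour-transitive, and $\delta\to\infty$ with $s$. Three edges lie in no common cut of our family exactly when they form a triangle. Hence $\Aut(C)=\s_l$, which is primitive and not $2$-homogeneous on $\Omega$.

Next let $(l,x)$ be one of the infinitely many positive solutions of $l^2+1=2x^2$ with $l\geq7$. Let $\Omega$ be an $l\times l$ grid, and take all $x\times x$ subgrids as complements of codewords. Distinct codewords satisfy $|\alpha\setminus\beta|\geq x$ and $|\alpha\cap\beta|\geq(2x-l)^2-1$. Again the code is neighbour-transitive and $\delta\to\infty$. Two cells in a common row or column lie in more subgrids than two other cells. So $\Aut(C)=\s_l\wr\s_2$, in its product action.
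\end{proof}

\section{Imprimitive case}\label{sec:imp}

The imprimitive examples of \cite[Lemma~5.2]{CHMS} have $\delta\leq2$, so the following construction gives different codes.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
As $\gcd(2m,v)=1$, there are infinitely many pairs of positive integers $(a,b)$ with $2mb=av+1$. All but finitely many satisfy $m<b<a$. For such a pair let $|A|=a$ and $\Omega=A\times V$. As complements of codewords take the sets $I\times B$ with $I\in\binom Ab$ and $B\in\BB$. They have size $(|\Omega|+1)/2$. The group $\s_a\times\Aut(\BB)$ is transitive on $\Omega$ and on these sets, and each set is an orbit of its stabiliser.

Let $I\times B$ and $I'\times B'$ be distinct. A point $(i,x)$ with $i\notin I$ and $x\notin B'$ lies in neither. The difference $(I\times B)\setminus(I'\times B')$ has size at least $b>m$ if $B\neq B'$, and size $m|I\setminus I'|$ if $B=B'$. By Lemma~\ref{lem:translate}, the code $C$ is neighbour-transitive with $\delta\geq3$.

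The differences of least size are exactly the sets $\{i\}\times B$, so $\Aut(C)$ permutes these sets. Two of them meet if and only if they have the same first coordinate, because $m>v/2$. Hence the sets $\{i\}\times V$ are blocks of imprimitivity for $\Aut(C)$. On each of them, the non-empty traces of the complements of codewords form a copy of $\BB$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Biggs} N.~Biggs, Perfect codes in graphs, \emph{J. Combin. Theory Ser. B} 15 (1973), 289--296.

\bibitem{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{BL} Y.~Bugeaud and M.~Laurent, Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques, \emph{J. Number Theory} 61 (1996), 311--342.

\bibitem{CHLW} J.~Chen, P.~Hua, C.~H. Li and Y.~Wu, Locally $2$-homogeneous block designs, arXiv:2603.22960.

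\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{CHMS} D.~Crnkovi\'c, D.~R. Hawtin, N.~Mostarac and A.~\v Svob, Neighbour-transitive codes in Kneser graphs, arXiv:2307.09752.

\bibitem{Delsarte} P.~Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{GLPST} M.~Giudici, M.~W. Liebeck, C.~E. Praeger, J.~Saxl and P.~H. Tiep, Arithmetic results on orbits of linear groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 2415--2467.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

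\bibitem{HP} D.~R. Hawtin and C.~E. Praeger, Group actions on codes in graphs, arXiv:2407.09803.

\bibitem{James} G.~D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} 94 (1983), 417--424.

\bibitem{Kantor} W.~M. Kantor, Homogeneous designs and geometric lattices, \emph{J. Combin. Theory Ser. A} 38 (1985), 66--74.

\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Liebeck} M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} 54 (1987), 477--516.

\bibitem{LP} R.~A. Liebler and C.~E. Praeger, Neighbour-transitive codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 73 (2014), 1--25.

\bibitem{NP} M.~Neunh\"offer and C.~E. Praeger, Sporadic neighbour-transitive codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 72 (2014), 141--152.

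\bibitem{Ueb} J.~Ueberberg, On regular $\{v,n\}$-arcs in finite projective spaces, \emph{J. Combin. Des.} 1 (1993), 395--409.

\end{thebibliography}

\end{document}
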